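\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\dcut{\delta_{\square}}
\newcommand\norm[1]{\|#1\|}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\op{o_{\mathrm p}}
\newcommand\dist{\operatorname{dist}}
\newcommand\bq{\bar q}
\newcommand\one{\mathbf 1}

\begin{document}
\title{Duality for all random graphs with independent edges,\\ with the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janson and Riordan proved a duality principle for random graphs whose matrices of edge probabilities converge, in the cut metric, to an irreducible kernel. We prove a duality principle for every random graph with independent edges, assuming neither convergence nor irreducibility. Let $\eta$ be the average, over the $n$ vertices, of the largest edge probability at a vertex. Then deleting the components with more than $K$ vertices has the same effect, up to $O((K^{-1/2}+K\eta)n)$ vertices and edges in expectation, as deleting each vertex independently with its survival probability in the associated branching process. Both terms are best possible. We also show that this survival probability is uniformly H\"older continuous in the cut norm, with optimal exponent $1/3$, and we extend the theorem of Janson and Riordan to all kernels.
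\end{abstract}

\section{Introduction and results}

Let $P=(p_{ij})$ be a symmetric $n$-by-$n$ matrix with entries in $[0,1]$. We write $G=G_P$ for the random graph on $[n]=\{1,\dots,n\}$ in which distinct vertices $i$ and $j$ are adjacent with probability $p_{ij}$, independently for different pairs. Bond percolation on an arbitrary finite graph is of this form. So is the model $G(A)$ of Bollob\'as, Janson and Riordan~\cite{cutsub}, in which $p_{ij}=\min\{a_{ij}/n,1\}$.

A duality principle describes what is left of a random graph when its large components are removed. For $G(n,p)$ such a principle goes back to Bollob\'as~\cite{B84} and {\L}uczak~\cite{L90}. Molloy and Reed~\cite{MR} gave one for graphs with prescribed degrees, and Bollob\'as, Janson and Riordan~\cite{kernels} gave one for graphs generated by a kernel. The result closest to ours is that of Janson and Riordan~\cite{JR}: if $A_n$ converges in the cut metric to an irreducible kernel, then the submatrix indexed by the vertices outside the largest component of $G(A_n)$ converges to the dual kernel. This covers percolation on dense graphs, as studied in~\cite{BBCR}. It provides no error bound, and it does not apply when there is no limiting kernel, as happens for percolation on the hypercube. Our purpose is to remove the hypotheses and to find the order of the error.

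To state the result, consider the branching process in which a particle of type $i\in[n]$ has a Poisson number of children of type $j$ with mean $p_{ij}$, independently for each $j$. Let $\rho_i$ be its survival probability when started from one particle of type $i$. The vector $\rho=(\rho_i)$ is the largest solution of $\rho=1-e^{-P\rho}$; here and below, functions of vectors are taken coordinatewise. Put $q_i=1-\rho_i$, and let $U\subseteq[n]$ contain each $i$ independently with probability $q_i$. The \emph{dual graph} $G^*$ is the subgraph induced on $U$ by a copy of $G_P$ independent of $U$. It is never supercritical, in the sense that the matrix $(\sqrt{q_iq_j}\,p_{ij})$ has norm at most $1$; see \eqref{bilinear}.

Let $G_{\le K}$ be the union of the components of $G$ with at most $K$ vertices, and let $N_{>K}$ be the number of vertices in the other components. We compare labelled graphs by
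\[
 \dist(G_1,G_2)=|V(G_1)\triangle V(G_2)|+|E(G_1)\triangle E(G_2)|.
\]
The error will depend on $P$ only through
\[
 \eta=\frac1n\sum_{i=1}^n\eta_i,\qquad\text{where}\quad \eta_i=\max_j p_{ij}.
\]
All constants implicit in $O(\cdot)$ are absolute.

\begin{theorem}\label{main}
For every $P$, the graphs $G=G_P$ and $G^*$ can be coupled so that the following hold.
\begin{enumerate}
\item[(i)] For every $K\ge1$,
\begin{equation}\label{mainbound}
 \E\dist(G_{\le K},G^*)=O\bigl((K^{-1/2}+K\eta)\,n\bigr).
\end{equation}
\item[(ii)] There is a random set $R$, a union of components of $G$, such that, given $R$, the edges of $G[R]$ are independent with probabilities exactly $p_{ij}$, and
\[
 \E\dist(G[R],G^*)=O(\eta^{1/3}n).
\]
\end{enumerate}
\end{theorem}

By the arithmetic--geometric mean inequality,
\begin{equation}\label{amgm}
 \eta^{1/3}\le K^{-1/2}+K\eta,
\end{equation}
and the two sides have the same order when $K=\eta^{-2/3}$. For example, percolation with parameter $p$ on any graph with $n$ vertices satisfies duality with error $O(p^{1/3}n)$, whatever the degrees and the geometry of the graph, and however close $p$ is to a critical value.

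\begin{corollary}\label{count}
For every $P$ and every $K\ge1$,
\begin{equation}\label{countbound}
 \E\Bigl|N_{>K}-\sum_i\rho_i\Bigr|=O\bigl((K^{-1/2}+K\eta)\,n\bigr).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{mainbound} and \eqref{amgm}, it is enough to show that $|U|$ has standard deviation at most $\eta^{1/3}n$. If $\rho=0$, then $U=[n]$. Otherwise some row sum of $P$ exceeds $1$. Every row sum is at most $\sum_j\eta_j=\eta n$, so $\eta>1/n$, and the standard deviation is at most $\sqrt n\le\eta^{1/3}n$.
\end{proof}

Christoph, Morawski and Wigderson~\cite{CMW} recently showed that, in percolation on a finite graph with spectral radius $\lambda$, components of order $\Omega(\lambda)$ appear once $p\ge(1+\eps)/\lambda$. Corollary~\ref{count} complements this by estimating the proportion of vertices in large components. For particular matrices the error can be smaller than our bound; Ma and Sun~\cite{MS}, for instance, obtain Gaussian fluctuations of order $\sqrt n$ for classes of bounded, irreducible, supercritical kernels. As general bounds, however, \eqref{mainbound} and \eqref{countbound} are sharp throughout the range of $K$.

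\begin{theorem}\label{sharp}
There is a constant $c>0$ with the following property. For all large $n$ and all $1\le K\le n$ there is a $p\in[1/n,2/n]$ such that, when every $p_{ij}$ equals $p$, the left side of \eqref{countbound}, and that of \eqref{mainbound} in any coupling, are at least $c(K^{-1/2}+K\eta)n$.
\end{theorem}

We now return to the setting of~\cite{JR}. A \emph{kernel} on a probability space $(\mathcal S,\mu)$ is a symmetric integrable function $\ka:\mathcal S^2\to[0,\infty)$, and $T_\ka$ is the corresponding integral operator. The cut norm is
\[
 \cn{W}=\sup_{|f|,|g|\le1}\Bigl|\iint f(x)W(x,y)g(y)\,d\mu(x)\,d\mu(y)\Bigr|.
\]
The cut distance $\dcut$ between two kernels is the infimum of the cut norm of their difference over all couplings of the underlying spaces. For kernels on $[0,1]$ it suffices to use rearrangements by measure-preserving bijections~\cite{BCLSV}. A matrix $A$ is identified with the step kernel on $[0,1]$ that has one interval for each row, all of equal length, and $A[V]$ is its principal submatrix indexed by $V$.

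Let $\rho(\ka;x)$ be the survival probability, from a particle of type $x$, of the branching process in which the children of such a particle form a Poisson process with intensity $\ka(x,y)\,d\mu(y)$. Put $\rho(\ka)=\int\rho(\ka;x)\,d\mu(x)$. By~\cite[Theorem~6.1]{kernels}, $\rho(\ka;\cdot)$ is the largest solution of $f=1-e^{-T_\ka f}$, and $\rho(\ka)>0$ if and only if $\norm{T_\ka}_{L^2\to L^2}>1$. The \emph{dual kernel} $\widehat\ka'$ of~\cite{JR} is the function $\ka$ on the space $(\mathcal S,\widehat\mu')$, where
\[
 d\widehat\mu'(x)=\frac{1-\rho(\ka;x)}{1-\rho(\ka)}\,d\mu(x).
\]

Continuity of the survival probability in the cut norm was proved in~\cite[Theorem~1.9]{cutsub} and~\cite[Corollary~2.3]{JR}. It turns out that one modulus of continuity serves for all kernels.

\begin{theorem}\label{holder}
Any two kernels $\ka_1,\ka_2$ on the same probability space satisfy
\[
 \norm{\rho(\ka_1;\cdot)-\rho(\ka_2;\cdot)}_{L^3}\le\bigl(4\cn{\ka_1-\ka_2}\bigr)^{1/3}.
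\]
The exponent $1/3$ is best possible, even for $|\rho(\ka_1)-\rho(\ka_2)|$.
\end{theorem}

For a kernel $\ka$ let $\tau_n(\ka)=\inf_{M\ge0}\bigl(M/n+\norm{(\ka-M)_+}_{L^1}\bigr)$. This tends to $0$ as $n\to\infty$, and is at most $\norm\ka_\infty/n$.

\begin{theorem}\label{cut}
Let $\ka$ be any kernel on $[0,1]$, let $A_n$ be a symmetric $n$-by-$n$ matrix with entries in $[0,n]$, and put $P=A_n/n$ and $\delta_n=\dcut(A_n,\ka)+\tau_n(\ka)$.
\begin{enumerate}
\item[(i)] We have $\eta\le\delta_n$, so Theorem~\ref{main} holds with $\delta_n$ in place of $\eta$. Moreover, $\E|N_{>K}/n-\rho(\ka)|=O(K^{-1/2}+K\delta_n)$ for every $K\ge1$.
\item[(ii)] Suppose that $\dcut(A_n,\ka)\to0$. Then $\dcut(A_n[V_n],\widehat\ka')\pto0$ if $V_n$ is the set $R$ of Theorem~\ref{main}, or if $V_n=V(G_{\le K_n})$ with $K_n\to\infty$ and $K_n\delta_n\to0$. If $\ka$ is irreducible, the same holds when $V_n$ is the complement of the largest component $\cC_1$ of $G$.
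\end{enumerate}
\end{theorem}

\begin{remark}
The last assertion is~\cite[Theorem~1.1]{JR}. That theorem allows random matrices, which are handled by conditioning, and entries larger than $n$. Reducing such entries to $n$ leaves $G(A_n)$ unchanged, and by~\cite[Lemma~2.1]{cutsub} their sum is $o(n^2)$ when $\dcut(A_n,\ka)\to0$, so they do not affect (ii). The case $V_n=R$ gives a version of~\cite[Theorem~1.2]{JR} for reducible kernels, since $G[R]$ is exactly an instance of the same model.
\end{remark}

In general one has to delete more than one component, as disjoint unions show. A lower bound on the edge probabilities is enough to recover the classical form of duality with an error of the same order in the number of vertices.

\begin{theorem}\label{giant}
Suppose that $p_{ij}\ge c/n$ for all $i,j$, where $0<c\le1$, and let $K=\eta^{-2/3}$. Then the vertex sets of $G-\cC_1$ and $G_{\le K}$ differ in $O(\eta^{1/3}n/c)$ vertices in expectation.
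\end{theorem}

\section{Proofs}

We shall mark a few vertices at random and let $R$ be the union of the components without marks. This is the ghost field of percolation theory; see Aizenman and Barsky~\cite{AB}. We couple $R$ with $U$ through the threshold construction for epidemics due to Sellke~\cite{Sellke}. The work lies in estimating the error of this coupling when nothing is known about $P$, and we begin with the deterministic inequalities that this requires.

For $f,g\in\mathbb R^n$ put $\ip fg=n^{-1}\sum_if_ig_i$ and $\norm f_p=(n^{-1}\sum_i|f_i|^p)^{1/p}$. For $S\subseteq[n]$ put $f(S)=\sum_{i\in S}f_i$. Set
\[
 \theta=\eta^{1/3},\qquad \eps_i=\eta_i^{1/3},\qquad h_i=\eta_i^{2/3}.
\]
Since $p_{ij}\le\min\{\eta_i,\eta_j\}$, we have
\begin{equation}\label{weights}
 p_{ij}\le h_i\eps_j,\qquad \norm\eps_3=\theta,\qquad\norm h_{3/2}=\theta^2.
\end{equation}
Let $\ell(x)=-\log(1-x)$ for $x<1$, and let $\phi(x)=\ell(x)/x=\sum_{k\ge0}x^k/(k+1)$ for $0\le x<1$. Then
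\begin{equation}\label{phi}
 1\le\phi(x)\le(1-x)^{-1/2},\qquad \phi'(x)\ge\frac1{2(1-x)}.
\end{equation}
The upper bound is the inequality $u\le2\sinh(u/2)$ at $u=\ell(x)$, and the other two bounds follow from the series.

For $s\ge0$ consider the damped survival equation
\begin{equation}\label{damped}
 \ell(r_i)+s\eps_ir_i=(Pr)_i,\qquad i\in[n].
\end{equation}
Inverting the left side puts it in the form $r=\Psi(r)$, where $\Psi:[0,1]^n\to[0,1)^n$ is continuous and increasing. Iterating from the all-ones vector gives a solution $\rho^s\in[0,1)^n$ that dominates every \emph{subsolution}, that is, every $r\in[0,1)^n$ satisfying \eqref{damped} with $\le$ in place of $=$. Thus $\rho^0=\rho$, and $\rho^s$ decreases with $s$. Put
\[
 q^s=1-\rho^s,\qquad\Lambda^s=\phi(\rho^s)+s\eps,
\]
so that $(P\rho^s)_i=\Lambda^s_i\rho^s_i$.

The first lemma is a discrete inequality of Picone type. Brezis and Oswald~\cite{BO} use a symmetrization of this kind to prove uniqueness for sublinear elliptic equations.

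\begin{lemma}\label{picone}
Let $s\ge0$ and $f\in[0,\infty)^n$, and let $\gamma:[0,\infty)\to[0,\infty)$ be non-increasing. Then
\[
 \sum_{i:\,f_i>0}\gamma(\rho^s_i/f_i)\,f_i\,\bigl((Pf)_i-\Lambda^s_if_i\bigr)\le0.
\]
\end{lemma}

\begin{proof}
Write $r=\rho^s$ and $Z=\{i:r_i=0\}$. By \eqref{damped}, $p_{ij}=0$ when $i\in Z$ and $j\notin Z$, so we may treat $Z$ and its complement separately.

For $i\notin Z$ put $x_i=f_i/r_i$. The function $\psi(x)=x\gamma(1/x)$, with $\psi(0)=0$, is non-decreasing, and the terms with $i\notin Z$ sum to
\[
 \sum_{i,j\notin Z}p_{ij}r_ir_j\psi(x_i)(x_j-x_i)
 =-\frac12\sum_{i,j\notin Z}p_{ij}r_ir_j\bigl(\psi(x_i)-\psi(x_j)\bigr)(x_i-x_j)\le0.
\]
The terms with $i\in Z$ sum to $\gamma(0)$ times the value at $f|_Z$ of the quadratic form of $(P-\operatorname{diag}\Lambda^s)[Z]$. Suppose that the largest eigenvalue $\lambda$ of this matrix is positive. As the off-diagonal entries are non-negative, it has an eigenvector $v\ge0$, which we extend by zero outside $Z$. Then $(Pv)_i=(1+s\eps_i+\lambda)v_i$ for all $i$, so $tv$ is a subsolution for small $t>0$. Hence $tv\le r$, contradicting the definition of $Z$.
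\end{proof}

Taking $\gamma=1$ gives $|\ip f{Pf}|\le\ip{|f|}{P|f|}\le\ip f{\Lambda^sf}$ for every real $f$. Since $P$ is symmetric, it follows that
\begin{equation}\label{bilinear}
 |\ip f{Pg}|\le\ip f{\Lambda^sf}^{1/2}\ip g{\Lambda^sg}^{1/2}.
\end{equation}
As $\Lambda^0\le1/q$, this proves the claim about the norm of $(\sqrt{q_iq_j}\,p_{ij})$ made in the introduction.

\begin{lemma}\label{stable}
Suppose that $f\in[0,1]^n$ and $g\in[0,\infty)^n$ satisfy $f\le1-e^{-Pf}+g$. Then, for every $s\ge0$, the vector $z=(f-\rho^s)_+/(q^s)^{1/3}$ satisfies
\[
 \norm z_3\le2s\theta+2\norm g_{3/2}^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $i$, write $r=\rho^s_i$ and $d=f_i-r$, and suppose that $d>0$. Let $\ell_0(x)=\ell(x)$ for $x\le r$, and
\[
 \ell_0(x)=x\Bigl(\phi(r)+\frac{x-r}{2(1-r)}\Bigr)\qquad\text{for }r\le x\le1.
\]
This function is continuous. By \eqref{phi}, it is at most $\ell$ on $(-\infty,1)$, and its slope is at most $2/(1-r)$. Hence
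\[
 (Pf)_i\ge\ell(f_i-g_i)\ge\ell_0(f_i)-\frac{2g_i}{1-r}.
\]
Since $d/f_i\le1-r$ and $d\le z_i$, we obtain
\[
 \frac{d^2}{f_i}\bigl((Pf)_i-\Lambda^s_if_i\bigr)
 \ge\frac{d^3}{2(1-r)}-s\eps_id^2-2g_id
 \ge\frac{z_i^3}2-s\eps_iz_i^2-2g_iz_i.
\]
By Lemma~\ref{picone} with $\gamma(t)=(1-t)_+^2$, the sum of the left side over these $i$ is at most $0$. H\"older's inequality now gives $\norm z_3^3\le2s\theta\norm z_3^2+4\norm g_{3/2}\norm z_3$, and the result follows.
\end{proof}

We turn to the random graph. For $B\subseteq[n]$, let $C(B)$ be the set of vertices in the components of $G$ that meet $B$, and put $H_B=h(C(B))$. We abbreviate $\{i\}$ to $i$. For $b\in[0,\infty)^n$ let $m_i(b)=1-\E e^{-b(C(i))}$.

\begin{lemma}\label{harris}
The vector $m=m(b)$ satisfies $m\le1-e^{-Pm}+b+2h$. Also, $\E e^{-b(C(B))}\ge\prod_{i\in B}(1-m_i)$ for every $B$.
\end{lemma}

\begin{proof}
Mark each vertex $i$ independently with probability $1-e^{-b_i}$, so that $\E e^{-b(C(B))}$ is the probability that $C(B)$ contains no mark. Harris's inequality~\cite{Harris}, that decreasing events in a product space are positively correlated, gives the second assertion.

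The set $C(i)$ has no mark exactly when $i$ is unmarked and no neighbour of $i$ is connected to a mark in $G-i$. So Harris's inequality also gives $1-m_i\ge e^{-b_i}\prod_j(1-p_{ij}m_j)$. Put $x=(Pm)_i$. If $\eta_i\le1/2$, the product is at least $e^{-(1+\eta_i)x}\ge e^{-x}-\eta_i$. Otherwise it is at least $0\ge e^{-x}-2\eta_i$. As $\eta_i\le h_i$, the first assertion follows.
\end{proof}

Let $\bq_i=\min\{q_i,1-m_i(h)\}$, so that $0<\bq\le q\le q^s$. We write $q_B$, $q^s_B$ and $\bq_B$ for the products over $i\in B$ of $q_i$, $q^s_i$ and $\bq_i$. Our errors will be measured by
\[
 \Delta_B=\sup_{s\ge1}s^{-3}(q^s_B-\bq_B).
\]

\begin{lemma}\label{Delta}
We have $\norm{(\Delta_i)_{i\in[n]}}_3=O(\theta)$ and $\sum_{i\ne j}p_{ij}\Delta_{\{i,j\}}=O(\theta n)$.
\end{lemma}

\begin{proof}
Let $s\ge1$ and $d=q^s-\bq$. By Lemma~\ref{harris}, we may apply Lemma~\ref{stable} to $f=1-\bq=\max\{\rho,m(h)\}$ with $g=3h$. This gives
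\[
 \norm d_3\le\norm{d/(q^s)^{1/3}}_3\le6s\theta.
\]
By \eqref{phi}, $\Lambda^s\le2s(q^s)^{-2/3}$. Hence $\ip d{\Lambda^sd}\le2s(6s\theta)^2$ and $\ip{q^s}{\Lambda^sq^s}\le2s$, and \eqref{bilinear} yields
\[
 \frac1n\sum_{i,j}p_{ij}(q^s_iq^s_j-\bq_i\bq_j)\le2\ip d{Pq^s}\le24s^2\theta.
\]
Since $q^s$ increases with $s$, we have $\Delta_B\le\sum_{k\ge1}8^{1-k}(q_B^{s_k}-\bq_B)$, where $s_k=2^k$. Both claims follow on summing the displayed bounds.
\end{proof}

The next lemma shows that the damping in \eqref{damped} pays for the vertices used up while a component is explored. A related estimate for this loss, with the Perron eigenvector as the weight, appears in~\cite{CMW}. We need a version in which the starting vertices may be repeated.

Given $B\subseteq[n]$ and integers $k_i\ge1$ for $i\in B$, add to $G-B$ a set of $k_i$ copies of each $i\in B$. Join each copy of $i$ to each $j\notin B$ independently with probability $p_{ij}$. A copy of $i$ has the same values of $h$, $\eps$ and $\rho^s$ as $i$. Let $D$ be the set of vertices in components containing a copy. If every $k_i=1$, then $D$ has the distribution of $C(B)$.

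\begin{lemma}\label{explore}
Let $s\ge0$ and $\omega=\sum_{v\in D}\eps_v\rho^s_v$. Then
\[
 \PP(h(D)\le s)\le\E\exp\bigl((s-h(D))\,\omega\bigr)\le\prod_{i\in B}(q^s_i)^{k_i}.
\]
\end{lemma}

\begin{proof}
Only the second inequality needs proof. Put $r=\rho^s$ and $u=\ell(r)$. Explore $D$, starting with the set $D_0$ of copies as the vertices found. At each step take a found vertex $v$ not yet processed, and reveal its set $N_v$ of neighbours in the set $Q_v$ of vertices of $[n]\setminus B$ not yet found. Given the past, $e^{-u(N_v)}$ has expectation
\[
 \prod_{j\in Q_v}(1-p_{vj}r_j)\le\exp\Bigl(-\sum_{j\in Q_v}p_{vj}r_j\Bigr).
\]
The number of steps is bounded, so $\E e^\Sigma\le1$, where
\[
 \Sigma=\sum_{v\in D}\Bigl(\sum_{j\in Q_v}p_{vj}r_j-u(N_v)\Bigr).
\]
Every $j\in[n]\setminus Q_v$ lies in $D$ or has a copy in $D$. So \eqref{weights} and \eqref{damped} give
\[
 \sum_{j\in Q_v}p_{vj}r_j\ge(Pr)_v-h_v\omega=u_v+s\eps_vr_v-h_v\omega.
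\]
The sets $N_v$ partition $D\setminus D_0$, and hence $\Sigma\ge u(D_0)+(s-h(D))\omega$. Finally, $e^{-u(D_0)}=\prod_{i\in B}(q^s_i)^{k_i}$.
\end{proof}

In particular, $\PP(H_B\le s)\le\bq_B+(1+s^3)\Delta_B$ for all $s\ge0$, so
\[
 \E\bigl[(1+H_B)e^{-H_B}\bigr]=\int_0^\infty se^{-s}\,\PP(H_B\le s)\,ds\le\bq_B+25\Delta_B.
\]
Lemma~\ref{harris} gives $\E e^{-H_B}\ge\bq_B$, and therefore
\begin{equation}\label{moments}
 \bq_B\le\E e^{-H_B}\le\bq_B+25\Delta_B,\qquad \E\bigl[H_Be^{-H_B}\bigr]\le25\Delta_B.
\end{equation}
As $(1-x)e^{-x}\le\one_{\{x\le1\}}$ for $x\ge0$, and $q_i-\bq_i\le\Delta_i$, it follows that
\begin{equation}\label{light}
 \PP(H_i\le1)\ge\bq_i-25\Delta_i,\qquad\PP(H_i>1)\le\rho_i+26\Delta_i.
\end{equation}

From now on, each vertex $i$ is marked independently with probability $1-e^{-h_i}$, and $R$ is the set of vertices in components with no mark. Thus $\PP(B\subseteq R)=\E e^{-H_B}$. The event $R=S$ is determined by the marks and by the pairs not contained in $S$. So, given $R$, the edges of $G[R]$ are independent with probabilities $p_{ij}$.

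To couple $R$ with $U$, let $\xi_1,\dots,\xi_n$ be independent and uniform on $[0,1]$, and put $U=\{i:\xi_i\le q_i\}$. For $i\notin S$ let $F_i(S)=e^{-h_i}\prod_{j\in S}(1-p_{ij})$. Define
\[
 X_{-1}=\emptyset,\qquad X_{t+1}=X_t\cup\{i\notin X_t:\xi_i>F_i(X_t)\},\qquad X=\bigcup_tX_t.
\]
The set $X_0$ is distributed as the set of marks. Given $X_0,\dots,X_t$, the $\xi_i$ with $i\notin X_t$ are independent and uniform on $[0,F_i(X_{t-1})]$. Hence these vertices stay outside $X_{t+1}$ independently, with probabilities $\prod_{j\in X_t\setminus X_{t-1}}(1-p_{ij})$. This is the law of breadth-first search in $G$ from the marks, so we may take $R=[n]\setminus X$.

Let $G'$ be a copy of $G_P$ independent of $(\xi_i)$. Put $G^*=G'[U]$ and $G[R]=G'[R]$, and sample the rest of $G$, and the marks, from their conditional law given $R$. This is the coupling in Theorem~\ref{main}. The next lemma is the main estimate for it.

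\begin{lemma}\label{couple}
If $i\in B$, then $\PP(B\subseteq R,\ i\notin U)=O(\Delta_B)$.
\end{lemma}

\begin{proof}
Let $X^B$ be the result of running the iteration above on $[n]\setminus B$. For $j\in B$ write $F_j=F_j(X^B)$, and put $F=\prod_{j\in B}F_j$. The two iterations agree until a vertex of $B$ is added, so $B\subseteq R$ if and only if $\xi_j\le F_j$ for all $j\in B$. Since $X^B$ is independent of $(\xi_j)_{j\in B}$,
\[
 \PP(B\subseteq R,\ i\notin U)=\E[FW],\qquad\text{where}\quad W=(1-q_i/F_i)_+
\]
and $W=0$ if $F_i=0$. This expectation depends only on the law of $X^B$. In estimating it we may therefore take $X^B$ to be the union of the marked components of $G-B$. Let $\cF$ be the $\sigma$-field generated by $G-B$ and its marks. Then $F=\PP(B\subseteq R\mid\cF)$.

Define a measure $\nu$ on $\cF$ by $d\nu=(F/\bq_B)\,d\PP$, and fix any $y>\Delta_B/\bq_B$. It suffices to show that $\int W\,d\nu=O(y)$. By \eqref{moments}, $\nu$ has mass at most $1+25y$. As $W\le1$, we may assume that $y<1$, and then the mass is at most $26$. Where $F>0$, let
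\[
 Y=F^{-1}\,\E\bigl[H_B\one_{\{B\subseteq R\}}\mid\cF\bigr].
\]
By \eqref{moments} again, $\int Y\,d\nu\le25y$.

Form the set $D$ of Lemma~\ref{explore} with $k+1$ copies of $i$ and one copy of every other vertex of $B$, and mark the copies independently. The set $D$ has no mark exactly when every copy is unmarked and has no neighbour in $X^B$. Given $\cF$, this has probability $FF_i^k$, and conditioning on it leaves the copies independent. Under this conditioning $D$ is a union of $k+1$ sets, one for each copy of $i$, each distributed as $C(B)$ given $\cF$ and $B\subseteq R$. So $h(D)$ has conditional mean at most $(k+1)Y$. By Markov's inequality,
\[
 \PP(h(D)\le s\mid\cF)\ge FF_i^k/2\qquad\text{whenever }2(k+1)Y\le s.
\]
For $s\ge1$ we have $q^s_i/q_i\le q^s_i/\bq_i\le q^s_B/\bq_B\le1+s^3y$. Thus Lemma~\ref{explore} gives
\begin{equation}\label{highmoment}
 \int_{\{2(k+1)Y\le s\}}(F_i/q_i)^k\,d\nu\le2(1+s^3y)^{k+1}.
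\end{equation}

Now let $4^7\le t<1/y$, and choose $s=t^{2/7}$ and $k=\lfloor1/(4s^3y)\rfloor$. Since $4s^3y\le ty<1$, we have
\[
 \frac1{8s^3y}\le k<k+1\le\frac1{2s^3y}.
\]
The right side of \eqref{highmoment} is therefore less than $4$, and the domain of integration contains $\{Y\le s^4y\}$. If $W>ty$, then $(F_i/q_i)^k\ge e^{kty}\ge\exp(t^{1/7}/8)$. Hence
\[
 \nu(W>ty)\le\nu(Y>s^4y)+4\exp(-t^{1/7}/8)\le25t^{-8/7}+4\exp(-t^{1/7}/8).
\]
The left side is zero for $t\ge1/y$, and at most $26$ for all $t$. Integrating over $t>0$ gives $\int W\,d\nu=O(y)$.
\end{proof}

To compare $G[R]$ with $G_{\le K}$ we need one more bound. Call a component \emph{heavy} if its vertex set $C$ has $h(C)>1$.

\begin{lemma}\label{heavy}
The expected number of heavy components is $O(\eta n)$.
\end{lemma}

\begin{proof}
Let $\sigma_j=\inf\{s\ge1:\rho^s_j\le\rho_j/2\}$. This is finite, since $\rho_j>0$ implies $\eps_j>0$, and then $\rho^s_j\to0$ as $s\to\infty$. Apply Lemma~\ref{picone} with $f=\rho$ and $\gamma=\one_{[0,1/2]}$. We have $(P\rho)_j=\phi(\rho_j)\rho_j$, and $\phi(\rho_j)-\phi(\rho^s_j)\ge\rho_j/4$ when $\rho^s_j\le\rho_j/2$. So, for all but finitely many $s>1$,
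\[
 \sum_{j:\,\sigma_j\le s}\rho_j^3\le4s\sum_{j:\,\sigma_j\le s}\eps_j\rho_j^2.
\]
Multiplying by $s^{-4}$ and integrating over $s>1$ gives $\sum_j(\rho_j/\sigma_j)^3\le6\sum_j\eps_j(\rho_j/\sigma_j)^2$. By H\"older's inequality,
\begin{equation}\label{sigma}
 \norm{\rho/\sigma}_3\le6\theta.
\end{equation}

Call a vertex $j$ \emph{good} if $\rho_j\ge\eps_j$ and $\sigma_j>3H_j$. Call a heavy component \emph{good} if its good vertices carry at least half of its $h$-weight. The number of heavy components that are not good is at most
\[
 2\sum_j\frac{h_j}{H_j}\one_{\{H_j>1,\ j\text{ not good}\}}.
\]
If $j$ contributes to this sum and $\rho_j\ge\eps_j$, then $1/H_j\le\min\{1,3/\sigma_j\}$. Using \eqref{light}, both in this case and when $\rho_j<\eps_j$, we see that the expectation is at most
\[
 2\sum_jh_j\bigl(\eps_j+3\rho_j/\sigma_j+26\Delta_j\bigr).
\]
This is $O(\eta n)$ by H\"older's inequality, \eqref{weights}, \eqref{sigma} and Lemma~\ref{Delta}.

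For an integer $k\ge1$, let $E_{j,k}$ be the event that $C(j)$ is good and $k<H_j\le k+1$. Apply Lemma~\ref{explore} to $C(j)$ with $s=3k$. On $E_{j,k}$ each good $v\in C(j)$ has $\sigma_v>s$, so $\eps_v\rho^s_v\ge\eps_v^2/2=h_v/2$. Thus $\omega\ge k/4$ and $s-H_j\ge k$ on this event, and the lemma gives
\[
 \PP(H_j\le1)+e^{k^2/4}\,\PP(E_{j,k})\le q_j^{s}\le\bq_j+27k^3\Delta_j.
\]
By \eqref{light}, $\PP(E_{j,k})\le(27k^3+25)e^{-k^2/4}\Delta_j$. The expected number of good components is therefore at most $\sum_{j,k}h_j\PP(E_{j,k})=O(\sum_jh_j\Delta_j)=O(\eta n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|B|\in\{1,2\}$. Lemma~\ref{couple} gives $\PP(B\subseteq R,\,B\not\subseteq U)=O(\Delta_B)$. Also, by \eqref{moments},
\[
 \PP(B\subseteq U,\,B\not\subseteq R)-\PP(B\subseteq R,\,B\not\subseteq U)=q_B-\PP(B\subseteq R)\le q_B-\bq_B\le\Delta_B.
\]
Since $G'$ is independent of $(R,U)$, it follows from Lemma~\ref{Delta} that
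\[
 \E\dist(G'[R],G'[U])=O\Bigl(\sum_i\Delta_i+\sum_{i<j}p_{ij}\Delta_{\{i,j\}}\Bigr)=O(\theta n).
\]
This proves (ii).

Let $L=V(G_{\le K})$. Both $L$ and $R$ are unions of components of $G$. So, by (ii) and \eqref{amgm}, to prove (i) it suffices to show that the expected number of vertices and edges of $G[L\triangle R]$ is $O((\theta+K^{-1/2}+K\eta)n)$.

By Lemma~\ref{heavy}, heavy components contribute $O(K\eta n)$ to $\E|L\setminus R|$. By \eqref{moments}, the other components contribute at most
\[
 \sum_i\E\bigl[(1-e^{-H_i})\one_{\{H_i\le1\}}\bigr]\le e\sum_i\E\bigl[H_ie^{-H_i}\bigr]=O(\theta n).
\]
For $R\setminus L$, put $b=h+1/K$. By \eqref{moments} and the inequality $\bq_i\le q_i$,
\[
 (1-e^{-1})\,\PP(i\in R\setminus L)\le\E e^{-H_i}-\E e^{-b(C(i))}\le25\Delta_i+m_i(b)-\rho_i.
\]
Lemmas~\ref{harris} and~\ref{stable}, the latter with $s=0$, give $\norm{(m(b)-\rho)_+}_3\le2(3\theta^2+1/K)^{1/2}$. Hence $\E|R\setminus L|=O((\theta+K^{-1/2})n)$.

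The graph $G[L\triangle R]$ has at most $|L\triangle R|$ bridges, so it remains to count edges in cycles. Deleting such an edge $ij$ does not change $C(i)$. By independence, the probability that $ij$ is an edge in a cycle of $G[L]$ is thus at most $p_{ij}\PP(j\in C(i),\,i\in L)$, and likewise for $R$. For each $i$,
\[
 \sum_jp_{ij}\PP(j\in C(i),\,i\in L)\le K\eta_i,
\]
while $p_{ij}\le\eps_ih_j$ gives
\[
 \sum_jp_{ij}\PP(j\in C(i),\,i\in R)\le\eps_i\E\bigl[H_ie^{-H_i}\bigr]\le\eps_i.
\]
These bounds sum over $i$ to at most $(K\eta+\theta)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Here $\eta=p$. Let $a\ge1$ be a large constant, and suppose first that $K\ge an^{2/3}$. Take $p=(1+\beta)/n$ with $\beta=K/(4n)$. The common value $\rho$ of the $\rho_i$ satisfies $\phi(\rho)=1+\beta$, so $\beta/2\le\rho\le2\beta$ by \eqref{phi}. When $\beta\le1/4$ and $\beta^3n\to\infty$, we have $|\cC_1|/(\rho n)\pto1$; see~\cite{ER,B84,L90}. As $K\ge2\rho n\ge K/4$, we can choose $a$ so that each of the events $N_{>K}=0$ and $n-|U|\ge\rho n/2$ has probability at least $3/4$. Both expectations in the theorem are then at least $\rho n/4\ge K/32$. This suffices, since $K^{-1/2}\le K\eta\le2K/n$.

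If $K<an^{2/3}$, take $p=1/n$. Then $\rho=0$ and $U=[n]$, so both expectations are at least $\E N_{>K}$. The expected number of tree components with $k$ vertices is
\[
 \binom nk k^{k-2}n^{-(k-1)}(1-1/n)^{k(n-k)+\binom k2-k+1}.
\]
By Stirling's formula and the bound $\log(1-x)\ge-x-x^2$ for $0\le x\le1/2$, this is at least a positive constant times $nk^{-5/2}e^{-k^3/n^2}$ when $k\le n/2$. Multiplying by $k$ and summing over $K<k\le2K$ gives $\E N_{>K}\ge c'nK^{-1/2}$, where $c'>0$ depends only on $a$. This suffices, since $K\eta\le a^{3/2}K^{-1/2}$.
\end{proof}

The result for kernels needs only the analogue of the case $\gamma=1$ of Lemma~\ref{picone}.

\begin{proof}[Proof of Theorem~\ref{holder}]
In this proof $\ip fg=\int fg\,d\mu$. Let $\ka$ be a kernel and $r=\rho(\ka;\cdot)$. Then $T_\ka r=\ell(r)$, so $r<1$ a.e.\ and $\phi(r)\le1+\ell(r)$ is integrable. We claim that, for $0\le f\le1$,
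\begin{equation}\label{kernelpicone}
 \ip f{T_\ka f}\le\int\phi(r)f^2\,d\mu,\qquad\text{with equality for }f=r.
\end{equation}
The equality is immediate. For the inequality let $Z=\{r=0\}$, so that $\ka=0$ a.e.\ on $Z\times Z^{\mathrm c}$. The kernel $\ka\one_{Z\times Z}$ has survival probability $0$, so its operator has norm at most $1=\phi(0)$. On $Z^{\mathrm c}\times Z^{\mathrm c}$, integrate
\[
 2f(x)f(y)\le f(x)^2\frac{r(y)}{r(x)}+f(y)^2\frac{r(x)}{r(y)}
\]
against $\ka$. Together these prove \eqref{kernelpicone}.

Put $r_a=\rho(\ka_a;\cdot)$ for $a=1,2$, and $T=T_{\ka_1}-T_{\ka_2}$. By \eqref{phi} and \eqref{kernelpicone},
\begin{align*}
 \frac12\int|r_1-r_2|^3\,d\mu&\le\int\bigl(\phi(r_1)-\phi(r_2)\bigr)(r_1^2-r_2^2)\,d\mu\\
 &\le\ip{r_1}{Tr_1}-\ip{r_2}{Tr_2}\le2\cn{\ka_1-\ka_2}.
\end{align*}

For optimality, let $0<t<1/4$ and let $E\subset[0,1]$ have measure $t^3$. Let $\ka_1$ be $0$ on $E\times E$, $1-t$ on $E^{\mathrm c}\times E^{\mathrm c}$, and $1/t$ elsewhere. The function $f$ equal to $1/t$ on $E$ and $1$ on $E^{\mathrm c}$ satisfies $T_{\ka_1}f\le f$, so $\norm{T_{\ka_1}}\le1$ and $\rho(\ka_1)=0$. Let $\ka_2=\ka_1+2t^{-3}\one_{E\times E}$, so that $\cn{\ka_1-\ka_2}=2t^3$. A particle in $E$ now has two children in $E$ on average, so $\rho(\ka_2;\cdot)\ge1/2$ on $E$. The value $x$ of $\rho(\ka_2;\cdot)$ on $E^{\mathrm c}$ therefore satisfies $\ell(x)\ge(1-2t)x+t^2/2$. If $x\le1/2$, this implies $x^2+2tx\ge t^2/2$. In all cases $x\ge t/5$, and so $\rho(\ka_2)\ge t/5$.
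\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
Let $\ka_n$ be a rearrangement of $A_n=(a_{ij})$, and let $S_i\subseteq[0,1]$ be the set corresponding to vertex $i$. Then $\rho(\ka_n;\cdot)=\rho_i$ on $S_i$. Fix $M\ge0$ and put $c_{ij}=a_{ij}-n^2\int_{S_i\times S_j}\min\{\ka,M\}$. For independent uniform signs $\zeta_j$, Jensen's inequality gives $\max_j|c_{ij}|\le\E|\sum_jc_{ij}\zeta_j|$. Hence
\[
 \eta\le\frac Mn+\frac1{n^2}\,\E\sum_i\Bigl|\sum_jc_{ij}\zeta_j\Bigr|
 \le\frac Mn+\cn{\ka_n-\min\{\ka,M\}}.
\]
Optimizing over $M$ and the rearrangement gives $\eta\le\delta_n$. Theorem~\ref{holder} gives $|n^{-1}\sum_i\rho_i-\rho(\ka)|\le(4\delta_n)^{1/3}$. Since $\delta_n^{1/3}\le K^{-1/2}+K\delta_n$, part (i) follows from Corollary~\ref{count}.

For (ii), we first note that $|V_n\triangle U|=\op(n)$ in each case. In the first two cases this follows from Theorem~\ref{main}. If $\ka$ is irreducible, then $|\cC_1|/n\pto\rho(\ka)$ by~\cite[Theorem~1.1]{cutsub}. The union of the components with more than $K_n$ vertices is either empty or contains $\cC_1$, and by (i) it also has $\rho(\ka)n+\op(n)$ vertices. So the third case follows from the second.

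Choose the rearrangements so that $\cn{\ka_n-\ka}\to0$. For a fixed measurable set $E$, the sum $\sum_{i\in U}\mu(S_i\cap E)$ has mean $\int_E(1-\rho(\ka_n;\cdot))\,d\mu$ and variance at most $1/n$. Let $\nu_n$ be the normalized restriction of $\mu$ to $\bigcup_{i\in V_n}S_i$. By Theorem~\ref{holder} and the previous paragraph, $\nu_n(E)\pto\widehat\mu'(E)$. Also, with probability tending to $1$, both $\nu_n$ and $\widehat\mu'$ have density at most $b=2/(1-\rho(\ka))$.

We finish by approximating with step kernels, as in~\cite{JR}. The kernel $\ka_n$ on $([0,1],\nu_n)$ is at cut distance $0$ from $A_n[V_n]$. Replacing $\mu$ by a measure with density at most $b$ multiplies cut norms by at most $b^2$. If $\ka_0$ is a kernel with finitely many steps, then the cut distance between $(\ka_0,\nu_n)$ and $(\ka_0,\widehat\mu')$ tends to $0$ in probability, because the measure of each step converges. Thus
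\[
 \dcut(A_n[V_n],\widehat\ka')\le2b^2\norm{\ka-\ka_0}_{L^1}+\op(1),
\]
and the first term can be made arbitrarily small.
\end{proof}

Finally, we combine Lemma~\ref{heavy} with the sprinkling argument of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

\begin{proof}[Proof of Theorem~\ref{giant}]
We may assume that $\theta\le1/2$. The two vertex sets differ in at most $N_{>K}-|\cC_1|+2K$ vertices, and $K\le\theta n/c$ because $\eta\ge c/n$. By Corollary~\ref{count}, it suffices to prove that
\begin{equation}\label{giantaim}
 \E|\cC_1|\ge\sum_i\rho_i-O(\theta n/\sqrt c).
\end{equation}

Let $P_0=(1-\theta)P$, let $r$ be its vector of survival probabilities, and put $z=(\rho-r)_+/(1-r)^{1/3}$. Apply Lemma~\ref{picone} to $P_0$, with $s=0$, $f=\rho$ and $\gamma(t)=(1-t)_+^2$. Together with \eqref{phi}, this gives
\[
 0\ge\sum_i(\rho_i-r_i)_+^2\bigl((1-\theta)\phi(\rho_i)-\phi(r_i)\bigr)\ge\sum_i\bigl(z_i^3/4-\theta z_i^2\bigr),
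\]
so $\norm z_3\le4\theta$. Let $G_0=G_{P_0}$ have $N$ heavy components, defined using the weights of $P_0$, and let $J$ be their union. Then $\E N=O(\eta n)$ by Lemma~\ref{heavy}. Lemmas~\ref{explore} and~\ref{stable}, applied to $P_0$ with $s=1$ (and with $f=r$ and $g=0$), give
\[
 \E|J|\ge\sum_ir_i-2\theta n\ge\sum_i\rho_i-6\theta n.
\]

We may arrange that $G$ contains $G_0\cup G_1$, where $G_1$ is an independent copy of $G(n,\theta c/n)$. Let $y_1\ge y_2\ge\cdots$ be the sizes of the intersections of $J$ with the components of $G$, and put $x=|J|-y_1$. Grouping the odd and the even indices splits the heavy components of $G_0$ into two classes, each covering at least $x/2$ vertices, with no edge of $G_1$ between them. So
\[
 \PP(x\ge t\mid G_0)\le2^N\exp\bigl(-\theta ct^2/(4n)\bigr),
\]
while $x=0$ if $N=0$. It follows that $\E x^2=O(n\,\E N/(\theta c))=O(\theta^2n^2/c)$. Since $|\cC_1|\ge|J|-x$, this proves \eqref{giantaim}.
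\end{proof}

\end{document}
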